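\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Origin of the Oscillatory Transverse Modulation of Stripes in the Faraday Instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stripes of Faraday waves are observed to develop an oscillatory transverse amplitude modulation (TAM) that the usual amplitude equations miss. We derive such an instability from the Navier-Stokes equations for a deep fluid, using an exact integral identity and an asymptotic expansion. A long surface wave running along the stripes modulates their forcing, and their delayed stress amplifies it. There are three results:
(1) At any viscosity, when the driving acceleration greatly exceeds gravity, one number computed from the two-dimensional stripe decides whether the instability occurs near onset. The threshold, wavenumber and frequency follow in closed form.
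(2) In that limit the bifurcation is always supercritical and selects {\it traveling} modulations, as in the experiment.
(3) At low viscosity every coefficient is explicit. Resonant gravity-wave stripes become unstable at $\sqrt3$ times the Faraday threshold, with a frequency $2\sqrt2$ times their damping rate.
\end{abstract}

\maketitle

\section{Introduction}

A pattern driven well beyond its threshold usually acquires a second length scale, and often a second frequency. For convection rolls, these secondary instabilities have long been understood from the equations of motion \cite{cross}. Less is known for the Faraday instability \cite{faraday}, in which a fluid shaken vertically with acceleration $a\cos\omega t$ carries standing waves of frequency $\omega_r=\omega/2$ and wavenumber $k$.

In 1995, Daudet, Ego, Manneville and Bechhoefer \cite{daudet} found that stripes on a viscous fluid, which appear at $a=a_{c1}$, bifurcate supercritically at a second threshold $a_{c2}$. Modulations of the amplitude then travel along the crests. Their wavelength is about 3.3 stripe wavelengths, and their frequency $\omega_{TAM}$ is incommensurate with $\omega$. The available theories \cite{ezersky,milner,zhang} gave only a stationary TAM, and the authors posed the explanation of the oscillation as an open problem.

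In this letter, we derive an oscillatory TAM from the fluid equations. The oscillator is a long surface wave whose wave vector, of magnitude $q\ll k$, lies along the stripes. Where this wave raises the surface by $h$, it multiplies the effective gravity felt by the stripes by $1-qh$. The stripes respond after a delay, and their mean stress then does work on the long wave. We find when this gain exceeds the viscous loss, in two limits, one of which places no restriction on the viscosity.

Theories developed since 1995 describe stripes near onset at any viscosity \cite{chen} and couple them to mean flows \cite{vkm,lapuerta,mancebo,vrv}. The closest to ours is that of Vega, R\"udiger and Vi\~nals \cite{vrv}. Their model has a {\it longitudinal} oscillatory instability, but its long-wave flow has a negligible effect on transverse modulations. That flow is hydrostatic, so it lacks the vertical acceleration on which our mechanism depends. Oscillations have also been studied in square Faraday lattices \cite{domino,frumkin} and in driven condensates \cite{manna}. We know of no earlier derivation of the oscillatory TAM of stripes. The stress of short waves and their modulation by long ones are classical ideas \cite{lhs}, as is the proposal that this stress can amplify the long wave \cite{maser}.

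We consider a deep fluid with a clean surface, and perturbations that keep the period and the mirror symmetry of the stripes. Our starting identity is exact. The reduction that follows is a formal asymptotic expansion, in which we give the order of the neglected terms but do not prove convergence. We do not claim that the oscillatory TAM always precedes other instabilities.

\section{Description of the Method}

The fluid has unit density, viscosity $\nu$ and surface tension $T$. It lies below $z=\eta(x,y,t)$ and has velocity ${\bf u}=(u,v,w)$. In the frame of the container,
\begin{equation}
\frac{D{\bf u}}{Dt}=\nabla\cdot{\sf S}-\hat g\,{\bf e}_z,\qquad
\nabla\cdot{\bf u}=0,\qquad \hat g=g+a\cos\omega t ,
\end{equation}
with ${\sf S}_{ij}=-p\,\delta_{ij}+\nu(\partial_iu_j+\partial_ju_i)$. The surface moves with the fluid, and on it ${\sf S}{\bf n}=-T(\nabla\cdot{\bf n}){\bf n}$, where ${\bf n}$ is the outward normal. The stripes are independent of $y$ and even in $x$. We write $A$ for their amplitude, $\varepsilon=a/a_{c1}-1$, and $\mu=2\nu k^2$.

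Let $\Omega$ be the frequency of the modulation. In order estimates we set $k=\omega=1$. We treat a viscous limit (V) and a weakly damped limit (W), each with one small parameter $\delta$:
\begin{align*}
\text{(V)}\quad&\nu,\ T\ \text{fixed}, &&g/a\sim\varepsilon\sim A^2\sim\Omega\sim q\sim\delta;\\
\text{(W)}\quad&g,\ T\ \text{fixed}, &&\nu\sim a\sim A^2\sim\Omega\sim\delta,\quad q\sim\delta^2 .
\end{align*}
In both, $q\sim\nu\Omega$, while $\Omega$, $A^2$, $q^2/\Omega$ and $q(\nu/\Omega)^{1/2}$ are small. In both, a long wave of height $h$ changes quantities quadratic in $A$ by $O(qh)$. The solutions of Sec.~III confirm these scalings.

The growth rate we seek is much smaller than $\Omega$, so a direct expansion would have to be carried to high order. We avoid this in three steps.

(1) {\it We obtain an exact equation for the long wave}, by testing the equations of motion against a harmonic function \cite{virial}. Let
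\[
\psi=e^{q(z-iy)},\qquad {\bf m}=(0,-i,1),
\]
so that $\nabla\psi=q\psi\,{\bf m}$ and $\nabla^2\psi=0$. For a flow of period $2\pi/q$ in $y$, let $\langle\cdot\rangle_V$ and $\langle\cdot\rangle_S$ be the volume and surface integrals per unit horizontal area. Define $M=\langle\psi\rangle_V$. This is the horizontal average of $e^{q\eta-iqy}/q$, which for a small deformation is the coefficient of $e^{iqy}$ in $\eta$. Since the volume is material,
\[
M_{tt}=\Big\langle\frac{D{\bf u}}{Dt}\cdot\nabla\psi+u_iu_j\,\partial_i\partial_j\psi\Big\rangle_V .
\]
Gravity contributes $-q\hat gM$. Integration by parts turns the stress term into
\[
\langle({\sf S}{\bf n})\cdot\nabla\psi\rangle_S-\langle{\sf S}_{ij}\partial_i\partial_j\psi\rangle_V .
\]
By the surface divergence theorem, the first piece is $-T\langle\nabla^2\psi-n_in_j\partial_i\partial_j\psi\rangle_S$. The pressure drops out of the second because $\psi$ is harmonic. For the same reason, its viscous part integrates to $-2\nu\langle n_iu_j\partial_i\partial_j\psi\rangle_S$. Hence
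\begin{equation}
M_{tt}+q\hat g\,M=q^2Q,
\label{virial}
\end{equation}
\begin{equation}
Q=\langle({\bf m}\cdot{\bf u})^2\psi\rangle_V
+T\langle({\bf m}\cdot{\bf n})^2\psi\rangle_S
-2\nu\langle({\bf m}\cdot{\bf n})({\bf m}\cdot{\bf u})\psi\rangle_S .
\label{Q}
\end{equation}
These equations hold at any viscosity and any slope \cite{lambcheck}. All gain and loss now carry the prefactor $q^2$, and we need $Q$ only to leading order.

(2) {\it We find how the long wave acts on the stripes.} Let the stripes have velocity $(U,0,W)$, pressure $-\hat gz+P$ and surface $\eta_0$. With $H=h(t)e^{iqy}$, write the linearly perturbed flow as
\begin{equation}
\begin{aligned}
u&=U+\tilde u, & v&=iH_te^{qz}-H_yW+\tilde v, & w&=W+H_te^{qz}+\tilde w,\\
\eta&=\eta_0+H+\tilde\eta, & p&=-\hat gz+P-H_{tt}e^{qz}/q+\tilde p ,
\end{aligned}
\label{ansatz}
\end{equation}
where $U$, $W$ and $P$ are evaluated at $(x,z-H,t)$. We fix $h$ by requiring that $\tilde\eta$ have zero average in $x$. The explicit terms lift and tilt the stripes and add the potential flow of the long wave.

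On substitution, the terms of order $h_t$ cancel by translation invariance. Those of order $H_y$ cancel by rotation invariance: in the $y$ components of the momentum equation and of the stress condition, they equal $-H_y$ times the $z$ components for the unperturbed stripes. With one exception, all the residuals that force the tilde fields are then $O(qh_t)$ or $O(q^2h)$. The exception is the pressure at the surface, which acquires the terms
\[
-(\hat gH+H_{tt}/q)-H_{tt}\,\eta_0 .
\]
The first is independent of $x$ and only shifts $\tilde p$. The second is exactly what results from replacing $\hat g$ by $\hat g+H_{tt}$. It is $O(qh)$, and so exceeds the other residuals by a factor $1/\Omega$. Since $M=h+O(q^2h)$, Eq.~(\ref{virial}) gives
\begin{equation}
\hat g+H_{tt}=(1-qH)\,\hat g+O(q^2h).
\label{geff}
\end{equation}

We must also account for $\tilde v$, which is driven by $\partial_y\tilde p$ and by the shear stress of the long wave. It acts on the flow in the $(x,z)$ plane only through $\partial_y\tilde v$. Its rapidly varying part thereby shifts the relaxation rates of the stripes by $O(q^2)\ll\Omega$. Its slow, $x$-averaged part fills a boundary layer of thickness $(\nu/\Omega)^{1/2}$, to which both sources apply a stress $O(q^2h)$. This part is thus $O(q^2h/\sqrt{\nu\Omega})$, which is smaller than $h_t$ by the factor $q(\nu/\Omega)^{1/2}$.

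To leading order, then, the stripes at each $y$ obey the {\it two-dimensional} equations, with gravity (\ref{geff}).

(3) {\it We close the loop.} For a two-dimensional flow, define the stress
\begin{equation}
R=\langle w^2\rangle_V+T\big(\langle n_z^2\rangle_S-1\big)-2\nu\langle n_zw\rangle_S ,
\label{R}
\end{equation}
and let $\bar R$ be its average over a wave period. If $\hat g$ is multiplied by $1+\beta e^{st}$, with $\beta$ small and $s$ slow, then $\bar R$ changes by $X(s)\beta e^{st}$. This defines a response function $X$ of the two-dimensional stripes.

Inserting (\ref{ansatz}) into (\ref{Q}) gives
\begin{equation}
Q=R'-4\nu h_t-Tqh+2h_t\frac{d}{dt}\overline{\eta_0^2}^{\,x}+O(qhA^2),
\end{equation}
apart from the boundary-layer terms just estimated. Here $R'$ is the perturbation of $R$, and $\overline{\,\cdot\,}^{\,x}$ is the average in $x$. The first two terms are both $O(qh)$. The third only shifts the frequency slightly. The fourth oscillates at frequency $\omega$, and such terms reach the slow motion only through the small factor $qa/\omega^2$.

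The left side of (\ref{virial}) is a Mathieu operator in its first stable zone. Its Floquet exponents $\pm i\Omega$ are therefore purely imaginary, and corrections to them cannot produce growth. The usual averaging \cite{kapitza}, with $M\simeq\bar h\,[1+(qa/\omega^2)\cos\omega t]$, gives
\begin{equation}
\Omega^2=gq+c^2q^2,\qquad c=\frac{a}{\sqrt2\,\omega}.
\label{Omega}
\end{equation}
The slow height thus obeys
\begin{equation}
\bar h_{tt}+4\nu q^2\bar h_t+\Omega^2\bar h=q^2\bar R' .
\label{slow}
\end{equation}
By (\ref{geff}), $\bar R'=-qX(s)\bar h$ when $\bar h\propto e^{st}$. The root near $s=i\Omega$ has
\begin{equation}
{\rm Re}\,s=-2\nu q^2-\frac{q^3}{2\Omega}\,{\rm Im}\,X(i\Omega).
\label{growth}
\end{equation}
If this is positive, the amplitude of the stripes carries a growing modulation $e^{i(\Omega t\pm qy)}$. That is an oscillatory TAM.

\section{Calculations}

We begin with limit (V), which is reached by shaking a viscous fluid at high frequency. Near onset, at any viscosity, the stripes obey a Landau equation \cite{chen,mancebo},
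\begin{equation}
A_t=\varepsilon A/\tau-\ell A^3 .
\label{landau}
\end{equation}
We take $\ell>0$, so that the steady stripes have $A^2=\varepsilon/\ell\tau$ and relax at the rate $r=2\varepsilon/\tau$. Since $g\ll a$, the factor $1+\beta e^{st}$ simply adds $\beta e^{st}$ to $\varepsilon$. Linearizing (\ref{landau}) and using $\bar R\propto A^2$, we find
\begin{equation}
X(s)=\frac{2\bar R/\tau}{s+r}.
\label{XV}
\end{equation}

The sign of $\bar R$ decides between gain and loss, and it follows from linear theory. The neutral mode is \cite{kumar}
\begin{align*}
\eta&=\sum_n\zeta_ne^{i\omega_nt}\cos kx,\\
w&=\sum_n\zeta_ne^{i\omega_nt}\big[(i\omega_n+\mu)e^{kz}-\mu e^{\kappa_nz}\big]\cos kx ,
\end{align*}
where $n$ runs over all integers, $\omega_n=(2n+1)\omega_r$ and $\kappa_n^2=k^2+i\omega_n/\nu$. Put $K_n={\rm Re}\,\kappa_n/k$, which exceeds 1. To second order, the three terms of (\ref{R}) are the $x$-averages of
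\[
\int_{-\infty}^0w^2dz,\qquad -\tfrac12T\eta_x^2,\qquad -2\nu\,\eta\,w_z|_{z=0}.
\]
In the first we use $(k+\kappa_n)^{-1}=\nu(\kappa_n-k)/i\omega_n$ and $2\,{\rm Re}\,\kappa_n\,{\rm Im}\,\kappa_n=\omega_n/\nu$. The three terms then contribute $|\zeta_n|^2/4k$ times, respectively,
\[
\omega_n^2+\mu^2(K_n-1)(2+1/K_n),\qquad -Tk^3,\qquad 2\mu^2(K_n-1).
\]
Therefore
\begin{equation}
\bar R=\frac1{4k}\sum_n|\zeta_n|^2\Big[\omega_n^2-Tk^3+\mu^2(K_n-1)\Big(4+\frac1{K_n}\Big)\Big].
\label{Rbar}
\end{equation}
Every term is positive if $Tk^3\le\omega_r^2$. For the stripes pictured in Ref.~\cite{daudet}, $Tk^3\approx0.3\,\omega_r^2$, so they feed the long wave.

Equations (\ref{Omega}), (\ref{growth}) and (\ref{XV}) give
\begin{equation}
{\rm Re}\,s=q^2\Big[\frac{\bar R}{\tau}\,\frac{q}{r^2+gq+c^2q^2}-2\nu\Big].
\end{equation}
For $\bar R>0$, the bracket is largest at $q=r/c$. Some wavenumber grows if and only if
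\begin{equation}
\bar R>2\nu\tau\,(g+2cr).
\label{criterion}
\end{equation}
Both $\bar R$ and $r$ are proportional to $\varepsilon$, so the outcome depends on the single number
\begin{equation}
\Lambda=\frac{1}{8\nu c}\frac{d\bar R}{d\varepsilon}
=\frac{\omega}{4\sqrt2\,\nu a}\frac{d\bar R}{d\varepsilon}.
\end{equation}
Indeed, (\ref{criterion}) reads $2cr(\Lambda-1)>g$. If $\Lambda\le1$, the long waves are damped throughout the range $\varepsilon=O(g/a)$. If $\Lambda>1$, the oscillatory TAM sets in at
\begin{equation}
\varepsilon_{c2}=\frac{g}{a}\,\frac{\omega\tau}{2\sqrt2\,(\Lambda-1)},\qquad
q_c=\frac{g\omega^2}{a^2(\Lambda-1)},\qquad
\frac{\omega_{TAM}}{\omega}=\frac ga\,\frac{\sqrt{\Lambda-1/2}}{\Lambda-1}.
\label{mainV}
\end{equation}
The relative errors are $O(\sqrt{g/a})$, from the boundary layer. The ratio $\omega_{TAM}/\omega$ varies continuously with the parameters and is generically irrational.

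Since $\Lambda\propto1/\ell$, stripes with $\bar R>0$ whose primary bifurcation is nearly subcritical always have $\Lambda>1$. We evaluate $\Lambda$ for small damping at the end of this section.

Above $\varepsilon_{c2}$, the modulation saturates through the response of the stripes, which becomes nonlinear once $q\bar h\sim\varepsilon$. The long wave itself is then still linear to leading order \cite{nonlinear}. Write
\[
-q\bar h/\varepsilon={\rm Re}\,(be^{i\Omega t}),\qquad b=b_+e^{iqy}+b_-e^{-iqy},
\]
and let $I=e^{\chi}$ be the ratio of $A^2$ to its steady value. At each $y$, Eq.~(\ref{landau}) becomes
\begin{equation}
\chi_t/r+e^{\chi}-1={\rm Re}\,(be^{i\Omega t}).
\label{logistic}
\end{equation}
We expand the periodic solution in powers of $b$, with $\theta=\Omega/r$ and $Y=b/[2(1+i\theta)]$. The first two orders are
\[
\chi_1=Ye^{i\Omega t}+{\rm c.c.},\qquad
\chi_2=-|Y|^2-\Big[\frac{Y^2e^{2i\Omega t}}{2(1+2i\theta)}+{\rm c.c.}\Big].
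\]
The third order is forced by $-\chi_1\chi_2-\chi_1^3/6$, and its coefficient of $e^{i\Omega t}$ is $|Y|^2Y/(1+2i\theta)$. By (\ref{logistic}), the fundamental of $I$ is ${\rm Re}\,(\hat Ie^{i\Omega t})$, with
\[
\hat I=\frac{b}{1+i\theta}\Big[1-\frac{i\theta\,|Y|^2}{1+2i\theta}\Big].
\]
The gain in (\ref{slow}) is proportional to
\begin{equation}
-{\rm Im}\,\frac{\hat I}{b}=\frac{\theta}{1+\theta^2}\big(1-C|b|^2\big),\qquad
C=\frac{2\theta^2-1}{4(1+\theta^2)(1+4\theta^2)} .
\end{equation}
At threshold, the linear gain equals $2\nu q_c^2$ and $\theta^2=2\Lambda-1$. Projecting $|b|^2b$ onto $e^{\pm iqy}$, we obtain
\begin{equation}
\frac{d|b_\pm|}{dt}=\Big[{\rm Re}\,s-2\nu q_c^2\,C\big(|b_\pm|^2+2|b_\mp|^2\big)\Big]|b_\pm|,
\qquad C=\frac{4\Lambda-3}{8\Lambda(8\Lambda-3)} .
\label{normal}
\end{equation}

Instability requires $\Lambda>1$, and then $C>0$. The bifurcation is therefore {\it always supercritical}. A traveling modulation has $|b_+|^2={\rm Re}\,s/(2\nu q_c^2C)$ and $b_-=0$. It is stable within (\ref{normal}), because the opposite wave decays at the rate ${\rm Re}\,s$. The standing modulation $|b_+|=|b_-|$ is unstable, since the difference of the two amplitudes grows at the rate $\frac23{\rm Re}\,s$.

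We turn to limit (W). Let $\Sigma=Tk^2/(g+Tk^2)$ be the capillary fraction of the restoring force, and let $G=1-\Sigma>0$. With $\eta\simeq{\rm Re}\,(Ae^{-i\omega_rt})\cos kx$ and a suitable origin of time, the two-dimensional stripes obey \cite{milner,vkm}
\begin{equation}
A_t=-\mu A-i(\Delta-N)A+FA^*,\qquad N=\tfrac18B\,\omega_rk^2|A|^2 .
\label{amp}
\end{equation}
Here $F=ka/2\omega$, and $\Delta$ is the natural frequency minus $\omega_r$. Streaming enters this equation only through the mean velocity in the $x$ direction \cite{vkm}, which vanishes by mirror symmetry. The coefficient of the nonlinear frequency shift is \cite{Bnote}
\begin{equation}
B=\frac{8-27\Sigma-36\Sigma^2-81\Sigma^3}{8(1-9\Sigma^2)} .
\label{B}
\end{equation}
We exclude the neighborhoods of its zero, $\Sigma\approx0.21$, and of the resonance at $\Sigma=1/3$.

With $A=|A|e^{i\phi/2}$, Eq.~(\ref{amp}) becomes
\[
N_t=2N(F\cos\phi-\mu),\qquad \phi_t=2(N-\Delta-F\sin\phi).
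\]
Steady stripes have $N=\Delta+S$, where $S=F\sin\phi=\pm\sqrt{F^2-\mu^2}$. A change $\Delta'$ in the detuning produces a change $N'$ that obeys
\begin{equation}
N'_{tt}+2\mu N'_t+\Omega_a^2N'=\Omega_a^2\Delta',\qquad \Omega_a^2=4SN .
\label{Nresp}
\end{equation}
We take the branch with $SN>0$, which is stable to such uniform perturbations.

Equation (\ref{amp}) cannot by itself give an oscillatory TAM. Transverse dispersion adds a term $D\propto q^2$, with $D>0$, to the detuning of the perturbation, and then
\begin{equation}
s^2+2\mu s+(D-2S)(D-2N)=0 .
\label{stationary}
\end{equation}
Any complex root has ${\rm Re}\,s=-\mu$. The same holds in the four coupled equations of Ref.~\cite{milner}, about which Daudet {\it et al.} asked \cite{fourmode}. For $B>0$, Eq.~(\ref{stationary}) contains the known stationary instability, with $D$ between $2S$ and $2N$. This band closes only for the resonant stripes, $\Delta=0$.

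Now we include the long wave. Multiplying $\hat g$ by $1+\beta e^{st}$ changes the detuning by $\frac12G\omega_r\beta e^{st}$. The accompanying change in $F$ is smaller by a factor $O(\delta)$. Equation (\ref{Rbar}) reduces to $\bar R=g|A|^2/8=gN/(B\omega_rk^2)$, so that (\ref{Nresp}) gives
\[
X(s)=\frac{gG}{2Bk^2}\,\frac{\Omega_a^2}{s^2+2\mu s+\Omega_a^2}.
\]
In this limit $\Omega^2=gq$, and (\ref{growth}) becomes
\begin{equation}
{\rm Re}\,s=2\nu q^2\left[\frac{G\,\Omega_a^2}{2B}\;
\frac{1}{4\mu^2+(\Omega_a^2-gq)^2/gq}-1\right].
\end{equation}
For $B<0$, the stripes only add to the damping. For $B>0$, that is, for $\Sigma<0.21$ or $\Sigma>1/3$, the bracket is largest at $gq=\Omega_a^2$. Some wavenumber then grows if and only if
\begin{equation}
S(S+\Delta)>2B\mu^2/G .
\end{equation}
The critical frequency and wavenumber are independent of $\Delta$. With the threshold for the resonant stripes, they are
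\begin{equation}
\frac{a_{c2}}{a_{c1}}=\sqrt{1+\frac{2B}{G}},\qquad
\omega_{TAM}=\mu\sqrt{\frac{8B}{G}},\qquad
q_c=\frac{8B\mu^2}{Gg}.
\label{mainW}
\end{equation}
For gravity waves, $B=G=1$. Then $a_{c2}=\sqrt3\,a_{c1}$ and $\omega_{TAM}=2\sqrt2\,\mu=4\sqrt2\,\nu k^2$.

Finally, we use (\ref{amp}) to show that the condition $\Lambda>1$ can be met. We take $g/a\to0$ first and only then make $\mu$ small, so that $B=17/8$. We include the viscous shift in the detuning, by setting
\[
2\omega_r\Delta=Tk^3-\omega_r^2-\mu^2(K_0-1),\qquad K_0\simeq\sqrt{\omega_r/\mu}.
\]
Consider $\mu^2/\omega_r\ll-\Delta\ll\mu$, and measure $\varepsilon$ from the threshold of these stripes. The steady-state condition $F^2=\mu^2+(N-\Delta)^2$ gives $N=\varepsilon\mu^2/|\Delta|$. Nonlinear damping and forcing \cite{milner} add terms $O(\mu^2k^2|A|^2)$ to this condition, which are negligible in the stated range. Equation (\ref{Rbar}) gives
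\[
\bar R=\frac{|A|^2}{8k}\big(2\omega_r|\Delta|+3\mu^{3/2}\omega_r^{1/2}\big),
\]
and $8\nu c=4\sqrt2\,\mu^2/k^3$. Hence
\begin{equation}
\Lambda=\frac{2\sqrt2}{17}\Big(1+\frac{3\mu^{3/2}}{2\,\omega_r^{1/2}|\Delta|}\Big).
\label{Lambda}
\end{equation}
The instability occurs for $|\Delta|<0.30\,\mu^{3/2}\omega_r^{-1/2}$. The wavenumber that is excited first has $\Delta=O(\mu^2/\omega_r)$. There the neglected terms limit the growth of (\ref{Lambda}), and supercritical stripes have $\Lambda$ at least of order $\sqrt{\omega_r/\mu}\gg1$.

\section{Discussion}

The theory gives four features of the instability reported in Ref.~\cite{daudet}. The modulation is transverse and oscillatory, its frequency is incommensurate with the drive, the bifurcation is supercritical, and the modulations travel. The usual amplitude equations miss the instability because they omit the long surface wave.

A rough quantitative test is possible without adjustable parameters. The stripes pictured in Ref.~\cite{daudet} have a wavelength of 1.1 cm, with $\omega/2\pi=40$ Hz and $T=25$ cm$^3$/s$^2$. We read their quoted threshold, 6.1, as being in units of $g$. Take the measured ratio $q=k/3.3$, set $a=a_{c1}$, and restore the small term $Tq^3$ in (\ref{Omega}). This gives $\omega/\Omega\approx4.9$, or 4.4 if $a=1.3\,a_{c1}$. The measured values of $\omega/\omega_{TAM}$ lie between 5.15 and 5.39. The observed modulation thus has roughly the frequency of a free surface wave of its own wavelength. In (\ref{mainV}), that wavelength corresponds to $\Lambda\approx2$.

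This comparison shows consistency and no more. The experiment had steep waves, $g/a\approx0.16$ and $q/k\approx0.3$, so corrections to (\ref{mainV}) may be substantial. We have not evaluated $\Lambda$ at the viscosities used there, which requires a numerical value of $\ell$. Nor have we explained why $q/k$ was nearly independent of the driving frequency. These questions now reduce, for $q\ll k$, to finding the response $X$ of a two-dimensional flow.

The theory also assumes a depth $d$ large enough that bottom friction, of order $q\sqrt{\nu\Omega}\,e^{-2qd}$, is small compared with $\nu q^2$. This was so in the experiment, where $qd\approx1.7$. It is a severe requirement in limit (W), where the modulations are very long and grow slowly.

Two predictions invite direct tests. The TAM should be accompanied by an undulation of the {\it mean} surface, with the same frequency and wavelength and with slope $\varepsilon|b|$. Also, eliminating $\Lambda$ from (\ref{mainV}) gives
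\[
q_c=2\sqrt2\,\omega\,\varepsilon_{c2}/(a\tau),
\]
which links the wavelength of the modulation to its threshold through linear theory alone. Both tests call for a deep cell driven at high frequency.

\begin{thebibliography}{99}
\bibitem{nonlinear} For $h=O(1)$ the slope is $O(\delta)$, and the corrections to (\ref{geff}) remain $O(\delta^2)$. Terms quadratic in the long wave enter $Q$ at order $h_t^2/q=O(\delta)$, but only at wavenumbers $0$ and $2q$. The second harmonic is not resonant, since $\Omega^2(2q)-4\Omega^2(q)=-2gq$. Its height is thus $O(\delta)$, and it changes $Q$ at wavenumber $q$ by $O(\delta^2)$, compared with the $O(\delta)$ terms retained. The time average of (\ref{logistic}) shows that the mean of $I$ equals 1 at every $y$. At leading order, the modulation therefore exerts no steady stress that could drive a mean flow.
\bibitem{fourmode} The pair of waves perpendicular to the stripes decouples at linear order. A transverse perturbation of the remaining pair splits into parts even and odd in $x$. Each part is a real $2\times2$ system whose conservative and forcing terms are traceless. Its trace is $-2\mu[1+O(k^2|A|^2)]$, including nonlinear damping. A complex pair of roots therefore cannot reach the imaginary axis at the small slopes for which those equations hold.
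\end{thebibliography}

\end{document}
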